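# A one-operator proof of the spectral convergence rates for Poisson point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Venkatraman obtained optimal convergence rates for the eigenvalues and eigenvectors of the graph Laplacian on a supercritical Poisson cloud. We give a simpler proof. We construct one operator $S$ such that $S^*S$ is close to the discrete resolvent and $SS^*$ is close to the continuum one. There is no induction on the eigenvalue, and no homogenization rate or corrector rate is quoted. We also show that the tail bound originally stated in dimension two is false, and we prove the theorem there with the optimal, polynomial, tail.

## 1. The result

Let $\eta$ be a Poisson process on $\mathbb R^d$, $d\ge2$, of intensity $\alpha>\alpha_c(d)$. Join points at distance at most $1$. Let $\mathcal C$ be the infinite cluster, $\theta$ its density, and $\mathcal Lv(x)=\sum_{x'\sim x}(v(x')-v(x))$.

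Fix a bounded convex or $C^{1,1}$ domain $U_0$. Put $U=LU_0$ and $\delta(y)=\operatorname{dist}(y,\mathbb R^d\setminus U)$. Let $V$ be the largest component of $\mathcal C\cap U$, with inner product $(v,w)_V=|V|^{-1}\sum_Vvw$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\mathcal L$ on $V$ with zero boundary values on $\{\delta\le2\}$.

Let $\bar\lambda_k$ be the Dirichlet eigenvalues of $-\bar a\Delta$ in $U$, where $\bar a>0$ is the effective diffusivity (§4). Let $\gamma_k$ be the distance from $\bar\lambda_k$ to the nearest different eigenvalue.

**Theorem 1.** *There are $s(d)>0$ and $C(d,\alpha,U_0)$ with the following property. Let $L\ge C$ and $\log L\le p\le L^s$. Put $b=1$ if $d\ge3$ and $b=\sqrt p$ if $d=2$. With probability at least $1-Ce^{-p}$, the following hold for every $k$ with $b\bar\lambda_k^{1/2}\le1/C$.*

*(i) $|\lambda_k-\bar\lambda_k|\le Cb\bar\lambda_k^{3/2}$.*

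*(ii) Put $\tau_k=b\bar\lambda_k^{3/2}/\gamma_k$. For every eigenvector $v$ of $\lambda_k$ with $\|v\|_V=1$, there is an eigenfunction $\phi$ of $\bar\lambda_k$ with $\int_U\phi^2=|U|$ and*
$$\|v-\phi\|_V\le C\tau_k .$$
*If $\tau_k\le1/C$, the same bound holds after rescaling $v$ so that $(v,\phi)_V=1$.*

**Relation to the original statement.** This is the main theorem of Armstrong and Venkatraman [1, Theorem 1.2]. Take $L=3^m$, so that $\bar\lambda_k=3^{-2m}\lambda_{0,k}$ in their notation. Let $\mathcal X$ be the largest $3^m$ at which the conclusion fails.

- For $d\ge3$, taking $p=L^s$ gives their rates, their range of $k$, and their tail $\mathbb P[\mathcal X>Ct]\le2e^{-t^s}$.
- For $d=2$, taking $p=N\log L$ gives their rates, with the factor $\sqrt m$, and their range of $k$. The tail is $\mathbb P[\mathcal X>t]\le C_Nt^{-N}$ for any prescribed $N$. The stretched-exponential tail printed in [1] is false in this dimension (§7).
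- Part (ii) makes two qualifications explicit. For a multiple eigenvalue, $\phi$ must depend on $v$. Also, the normalization $(v,\phi)_V=1$ of [1] is claimed only when the error bound is small, since otherwise it can be impossible (§7).

The pointwise estimates of [1, Theorem 1.3] are neither used nor reproved.

**Previous work.** Rates for denser graphs appear in [4, 5, 8]. The periodic analogue of (i) is due to Kenig, Lin and Shen [12]. Duerinckx [7] treats a fixed simple eigenvalue for uniformly elliptic random coefficients. To my knowledge, [1] is the only earlier proof of these rates down to the percolation threshold.

**What is simpler.** The proof in [1] is an induction on $k$ in which the eigenvalue estimate and the $L^2$ and $L^\infty$ eigenvector estimates depend on each other. It uses truncated variational problems, Moser bounds and Monte Carlo estimates. It also imports all three main theorems of [2]: the large-scale Lipschitz estimate, the optimal corrector bounds, and the optimal homogenization error.

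Here that induction is replaced by a few lines of linear algebra (§2) and, at short wavelengths, a counting argument (§6). Of the three theorems we quote only the first, and only for harmonic functions. What we need in place of the other two is proved in §§4–5. A single concentration lemma handles the corrector, the flux and the density of points together.

**Borrowed ideas.** Two-scale expansions with a skew-symmetric flux potential are classical [11]. Resampling estimates go back to Naddaf and Spencer and to Gloria and Otto [9]; see [6, 10] for percolation clusters. Squaring a boundary-layer error by duality appears in [15]. Comparing spectra through an identification operator appears in [4, 14].

## 2. The spectral step

The symbols $\lesssim$ and $O(\cdot)$ hide constants depending on $d,\alpha,U_0$. For an edge $e=(x,x')$ write
$$\nabla_ev=v(x')-v(x),\qquad v_e=\tfrac12(v(x)+v(x')),\qquad \mathcal E(v,w)=\sum_e\nabla_ev\,\nabla_ew,$$
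where each edge is counted once.

Until §6 we work on all of $\mathcal C\cap U$ instead of $V$. Put $\|v\|^2=\sum_{\mathcal C\cap U}v^2$, and let $\mathcal H$ be the space of functions on $\mathcal C$ vanishing on $\{\delta\le2\}$. Let $\bar{\mathcal H}=L^2(U,\theta\,dy)$, with norm $\|\cdot\|_0$. For a wavelength $\ell$, consider the Dirichlet resolvents and the small parameter
$$T=(1-\ell^2\mathcal L)^{-1},\qquad \bar T=(1-\ell^2\bar a\Delta)^{-1},\qquad\varepsilon=b/\ell .$$

Dirichlet–Neumann bracketing with cubes gives Weyl's law in the crude form
$$\#\{k:\bar\lambda_k\le\lambda\}=c_0|U|\lambda^{d/2}\bigl(1+O((L^2\lambda)^{-1/4})\bigr)\qquad(\lambda\ge\bar\lambda_1).\tag{1}$$
In particular $\gamma_k\lesssim\bar\lambda_k(L^2\bar\lambda_k)^{-1/4}\lesssim\bar\lambda_k$.

**Proposition 2.** *With probability at least $1-Ce^{-p}$, for every dyadic $\ell\in[L^{1/20},CL]$ there is an operator $S:\mathcal H\to\bar{\mathcal H}$ with*
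$$\|S^*S-T\|\lesssim\varepsilon,\qquad\|SS^*-\bar T\|\lesssim\varepsilon,\qquad\|T^{1/2}S^*\phi-\bar T\phi\|\lesssim\varepsilon\|\phi\|_0 .\tag{2}$$
*In the last bound, $\phi$ is any Dirichlet eigenfunction of $-\bar a\Delta$ with eigenvalue at most $4\ell^{-2}$, and $\bar T\phi$ is restricted to the vertices.*

Given $k$, choose a dyadic $\ell$ with $1\le\ell^2\bar\lambda_k<4$, and suppose for now that $\ell\ge L^{1/20}$. Let $t_k$ and $\bar t_k\in(\frac15,\frac12]$ be the $k$th largest eigenvalues of $T$ and $\bar T$. Since $S^*S$ and $SS^*$ have the same nonzero eigenvalues, min–max gives $|t_k-\bar t_k|\lesssim\varepsilon$. This is (i).

Next let $Tv=t_kv$ with $\|v\|=1$. The identity
$$\bar TS-ST=(\bar T-SS^*)S+S(S^*S-T)$$
gives $\|(\bar T-\bar t_k)Sv\|_0\lesssim\varepsilon$. The rest of the spectrum of $\bar T$ is at distance $\gtrsim\gamma_k/\bar\lambda_k$ from $\bar t_k$. Hence $Sv$ is within $O(\tau_k)$ of its projection $\bar t_k^{1/2}\phi$ on the eigenspace. Taking norms gives the first estimate below, and applying $T^{1/2}S^*$ gives the second:
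$$\|\phi\|_0=1+O(\tau_k),\qquad\|v-\phi\|\lesssim\tau_k.\tag{3}$$
Up to normalization, this is (ii).

## 3. Tools

Write $\langle y\rangle=1+|y|$, and let $[y]$ be the point of $\mathcal C$ nearest to $y$. The *cell* of $z\in\mathbb Z^d$ is the unit cube centred at $z$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$. The letter $A$ denotes exponents depending only on $d$.

Besides textbook analysis and probability, we quote four facts. In (a) and (b), the balls have a fixed centre. The statements hold for all radii above a random radius whose tail is stretched-exponential, with exponent depending only on $d$.

**(a) Percolation** ([13]; see [2, Proposition 2.2]). Except with probability $Ce^{-ct}$, the graph in a cube of side $t$ has exactly one component of diameter above $t/100$, and this component comes within $t/100$ of every point of the cube. Gluing overlapping cubes of side $c\sqrt r$ and using Poisson tails gives:

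> **(G)** $B_r$ contains at most $Cr^d$ points of $\eta$. Finite clusters meeting $B_r$ have diameter at most $\sqrt r$. Every point of $B_r$ is within $\sqrt r$ of $\mathcal C$. Any two points of $\mathcal C\cap B_r$ are joined by a path staying within $\sqrt r$ of the segment between them.

**(b) Poincaré and Lipschitz estimates** [2, §2 and Theorem 1.1]. Put
$$E_r(u)=r^{-d}\sum_{e\subset \mathcal C\cap B_r}(\nabla_eu)^2,\qquad\Omega_r(u)=r^{-d-2}\min_c\sum_{\mathcal C\cap B_r}(u-c)^2 .$$
Then
$$\Omega_R(u)\lesssim E_{2R}(u),\qquad\text{and}\qquad E_r(u)\lesssim\Omega_R(u)\ \text{ if }\mathcal Lu=0\text{ in }B_R,\ r\le R/4.\tag{4}$$
(The estimates in [2] concern the main component of $\mathcal C\cap B_R$, which contains $\mathcal C\cap B_{R/2}$.) Consequently:

> **(L)** $E_r(u)\le C_1E_R(u)$ whenever $r\le R$ and $\mathcal Lu=0$ in $B_R$.

Call $u$ *sublinear* if $\Omega_R(u)\to0$. By (4), functions of finite energy are sublinear, and sublinear harmonic functions are constant.

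**(c) Harmonic coordinates** (see [2]). There is $\Phi:\mathcal C\to\mathbb R^d$ with $\mathcal L\Phi=0$ and $\Phi-\mathrm{id}$ sublinear. Its increments are stationary and have finite mean energy density. By (b), it is unique up to a constant.

**(d) Efron–Stein inequality** [3, Theorem 2]. A superscript $z$ means that $\eta$ has been replaced by an independent copy in the cell of $z$. For integrable $Z$ and $p\ge2$,
$$\|(Z-\mathbb EZ)_+\|_p\lesssim\sqrt p\,\Bigl\|\sum_z(Z-Z^z)_+^2\Bigr\|_{p/2}^{1/2}.\tag{5}$$
The case of infinitely many cells follows by martingale convergence.

### Weights

For balls centred at $z\in\mathbb Z^d$, let $\rho_*(z)$ be the least integer radius from which (G) and (L) hold. We require it to exceed a large fixed constant. Define $\rho(z)\le\rho_*(z)$ in the same way with $C_1^2$ in place of $C_1$, and extend $\rho$ to be constant on cells. Put $\hat\rho(z)=\max(\rho(z),\rho^z(z))$.

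We write $W=C\rho^A$ and $\hat W=C\hat\rho^A$, where $C$ and $A$ may increase from one occurrence to the next.

**Lemma 3.** *For deterministic $a_z\ge0$ and $p\ge2$,*
$$\Bigl\|\sum_za_z\hat W(z)\Bigr\|_p\lesssim\sum_za_z+p^A\Bigl(\sum_za_z^2\Bigr)^{1/2}.$$

*Proof.* Let $\mathcal C_R$ be the set of $x\in\eta$ whose cluster leaves $B_R(x)$. Define $\rho_R(z)\le R$ like $\rho_*(z)$, but using $\mathcal C_R$ and testing only radii up to $R$. Set $\rho_R(z)=R$ if no radius works. This variable depends only on $\eta\cap B_{5R}(z)$.

If $\rho_*(z)\le R$, then $\mathcal C_R=\mathcal C$ in $B_{3R}(z)$. Applying (L) once below $R$ and once above $R$ then gives $\rho\le\rho_R\le\rho_*$ at $z$. So in all cases
$$\rho_R\le\rho_*,\qquad\rho^A\le\rho_R^A+\rho_*^A1_{\rho_*>R}.$$
If $R$ is a sufficiently large power of $p$, the last term has $L^p$ norm $O(1)$.

The sum $\sum a_z\rho_R(z)^A$ has mean $\lesssim\sum a_z$. Resampling the cell of $z'$ changes it by at most $R^A\sum_{|z-z'|\le6R}a_z$. Now apply (5). The same argument, on the pair of independent copies, applies to $\rho^z(z)$. ∎

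For $y$ in the cell of $z$, let $Dv(y)$ be the oscillation of $v$ on $\mathcal C\cap B_{\rho(z)}(z)$. Summing along paths gives
$$Dv(y)^2\le W(y)\sum_{e\subset B_{2\rho(z)}(z)}(\nabla_ev)^2,\qquad\text{hence}\qquad\int\frac{(Dv)^2}{W}\le\mathcal E(v,v).\tag{6}$$
For the second bound, note that $\rho(y)\gtrsim\langle y-x\rangle$ for the endpoints $x$ of these edges, and that $\langle\cdot\rangle^{-d-1}$ is integrable.

Finally, let $R\to\infty$ in (L) and use the ergodic theorem. This gives $E_r(\Phi)\lesssim1$ for $r\ge\rho(z)$, and so $D\Phi\le W$.

## 4. One concentration lemma

Fix a smooth radial probability density $\omega$ supported in $B_1$, and put $\omega_\ell=\ell^{-d}\omega(\cdot/\ell)$. For $e=(x,x')$ let
$$j_e(y)=(x'-x)\int_0^1\omega\bigl(y-x-t(x'-x)\bigr)\,dt,\qquad\text{so that}\qquad\int\nabla\varphi\cdot j_e=\nabla_e(\omega*\varphi).$$
Define the smoothed density, coordinates and flux by
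$$n=\sum_{x\in\mathcal C}\omega(\cdot-x),\qquad\tilde\Phi=\omega*\Phi([\cdot]),\qquad J_i=\sum_e\nabla_e\Phi_i\,j_e .$$
Harmonicity gives $\nabla\cdot J_i=0$. By isotropy, $\mathbb EJ_i=\theta\bar a\,\mathbf e_i$ for a scalar $\bar a$. This is the usual effective diffusivity: $\theta\bar a$ is the mean energy density of $\Phi_1$, so it is positive. Sublinearity gives $\mathbb E\nabla\tilde\Phi_i=\mathbf e_i$.

Let $\nu$ denote any of the centred stationary fields
$$n-\theta,\qquad\nabla\tilde\Phi_i-\mathbf e_i,\qquad J_i-\theta\bar a\,\mathbf e_i,$$
or a first derivative of one of them. Let $K(y)=\frac{y}{|\partial B_1||y|^d}\int_{|y'|>|y|}\omega_\ell$. Its divergence is the Dirac mass minus $\omega_\ell$, so
$$\nu=\sum_j\partial_j(K_j*\nu)+\omega_\ell*\nu.\tag{7}$$

A *potential* is a scalar component $h$ of $H*\nu$, where $H$ is one of the kernels $K_j$ or $\ell\omega_\ell$. Each such $H$ is supported in $B_\ell$ and satisfies $|H(y)|+|y||\nabla H(y)|\lesssim|y|^{1-d}$.

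**Lemma 4.** *Fix $q>2$. Let $\mu$ be a deterministic measure on a set of diameter $\lesssim\ell$, with $\mu(B_r(y))\lesssim r/\ell$ for all $y$ and all $r\ge1$. For every potential $h$ and every $p\ge2q$,*
$$\bigl\|\,\|h\|_{L^q(\mu)}\bigr\|_p\lesssim_q1+1_{d=2}\sqrt{p+\log\ell}+p^A\ell^{-1/(2q)}.$$

*Proof.* **Step 1: resampling creates a dipole.** We claim that
$$|\nu^z-\nu|(y)\le\hat W(z)\,W(y)\,\langle y-z\rangle^{-d}.\tag{8}$$
Write $r=\hat\rho(z)$. By (G), a point of $\mathcal C$ or $\mathcal C^z$ outside $B_r(z)$ is joined to infinity by a path avoiding the cell of $z$. So the two clusters agree outside $B_r(z)$.

Normalize $\Phi^z$ to vanish at a vertex in $B_r(z)$, extend it by zero, and let $\psi=\Phi_i^z-\Phi_i$ on $\mathcal C$. Then $\mathcal L\psi$ is supported in $B_{r+1}(z)$ and bounded by $\hat W(z)$. It sums to zero, because $\Phi^z$ has no net flux out of $B_{2r}(z)$. Routing it along paths gives an edge field $g$ in $B_{3r}(z)$ with $\|g\|_{\ell^2}\le\hat W(z)$ and the same divergence as $\nabla\psi$.

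Let $P$ be the orthogonal projection onto square-summable gradients on $\mathcal C$. It preserves divergence. Thus $\nabla\psi-Pg$ is the gradient of a sublinear harmonic function, and so $\nabla\psi=Pg$.

If $|y-z|\le10(r+\rho(y))$, then (8) follows from (G) and the bounds on $E_t(\Phi)$ and $E_t(\Phi^z)$ for $t\ge r$.

Otherwise put $R=|y-z|/3$. If an edge field $g'$ is supported in $B_R(y)$, then $Pg'$ is the gradient of a function harmonic in $B_R(z)$. By (L) at $z$,
$$|(\nabla\psi,g')|=|(g,Pg')|\le\hat W(z)R^{-d/2}\|g'\|_{\ell^2}.$$
Hence $\|\nabla\psi\|_{\ell^2(B_R(y))}\le\hat W(z)R^{-d/2}$. Since $\psi$ is harmonic in $B_R(y)$, (L) at $y$ and (6) give $D\psi(y)\le\hat W(z)W(y)R^{-d}$. This proves (8).

**Step 2: the effect on $h$.** Put $\Lambda(y)=\langle y\rangle^{-d}(\langle y\rangle\wedge\ell)$. We claim that
$$|h^z(x)-h(x)|\le\Lambda(x-z)\,\hat W(z)\,W_{x,z},\qquad W_{x,z}=\sum_{z'}a_{z'}W(z'),$$
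where the deterministic coefficients satisfy $\sum a_{z'}\lesssim1$ and $0\le a_{z'}\lesssim(\langle x-z\rangle\wedge\ell)^{-1}$.

For the density, $\nu^z-\nu$ is supported in $B_{r+1}(z)$, so the bound holds even without the factor $W_{x,z}$. For the other fields, if $|x-z|\le2$ or $|x-z|\ge2\ell$, just integrate (8) against $|H(x-\cdot)|$.

In the remaining case put $t=|x-z|/2$, and say $h=H*\nu_j$. The field $\nu^z-\nu$ is either a gradient or divergence-free. Take a fixed smooth field $\xi$ of the other type, supported in $B_1$, with $\xi(0)=\mathbf e_j$. The two types are orthogonal, so
$$h^z(x)-h(x)=\int\Bigl(H(x-y)\mathbf e_j-H(x-z)\,\xi\bigl(\tfrac{y-z}t\bigr)\Bigr)\cdot(\nu^z-\nu)(y)\,dy .$$
The bracket times $\langle y-z\rangle^{-d}$ is $O(t^{-d}\langle y-z\rangle^{1-d})$ on $B_t(z)$, and $O(|x-y|^{1-d}(t+|x-y|)^{-d})$ elsewhere. This majorant has total integral $O(t^{1-d})$, and integral $O(t^{-d})$ on each cell. The claim follows from (8).

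**Step 3: concentration.** Let $\Gamma(x,x')=\sum_z|h^z-h|(x)\,|h^z-h|(x')$. By Step 2,
$$\Gamma(x,x')\le\sum_z\Lambda(x-z)\Lambda(x'-z)\bigl(\hat W(z)^4+W_{x,z}^4+W_{x',z}^4\bigr).$$
Jensen's inequality and Lemma 3 give $\|W_{x,z}^4\|_p\lesssim1+p^A(\langle x-z\rangle\wedge\ell)^{-1/2}$. Apply Lemma 3 also to the sum containing $\hat W^4$.

The terms carrying $p^A$ are then bounded by multiples of
$$\Bigl(\sum_z\Lambda(x-z)^2\Lambda(x'-z)^2\Bigr)^{1/2}\quad\text{and}\quad\sum_z\langle x-z\rangle^{\frac12-d}\langle x'-z\rangle^{1-d},$$
or the same with $x$ and $x'$ exchanged. Both are $O(\langle x-x'\rangle^{-1/2})$. The remaining sum $\sum_z\Lambda(x-z)\Lambda(x'-z)$ is $O(\langle x-x'\rangle^{2-d})$ for $d\ge3$ and logarithmic for $d=2$. Altogether,
$$\|\Gamma(x,x')\|_p\lesssim1_{d=2}\log\Bigl(2+\frac{\ell}{\langle x-x'\rangle}\Bigr)+p^A\langle x-x'\rangle^{-1/2}.\tag{9}$$

Let $Z=\|h\|_{L^q(\mu)}$. Applying (5) with exponent $q$ to $\pm h(x)$, and (9) with $x'=x$, gives $\mathbb EZ\lesssim1+1_{d=2}\sqrt{\log\ell}$.

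Next write $Z=\int\varphi h\,d\mu$ with $\|\varphi\|_{L^{q'}(\mu)}=1$. Then $(Z-Z^z)_+\le\int|\varphi||h^z-h|\,d\mu$, so Hölder's inequality gives
$$\sum_z(Z-Z^z)_+^2\le\|\Gamma\|_{L^q(\mu\otimes\mu)}.$$
By Minkowski's inequality, (9) and the hypothesis on $\mu$, the right side has $L^{p/2}$ norm $\lesssim1_{d=2}+p^A\ell^{-1/q}$. Apply (5). ∎

### The good event

Put
$$\kappa(y)=\langle y\rangle^{-d-1},\qquad\Sigma=\{0<\delta<10b\},\qquad\beta=\kappa*1_\Sigma\gtrsim1_\Sigma .$$
From now on all the randomness is absorbed into weights of the form
$$F=C\,\kappa*\Bigl(\rho+b^{-1}\sum_h|h|\Bigr)^A,$$
where the sum is over all potentials. Again $C$ and $A$ may increase, finitely many times.

Products of such weights, and their convolutions with $\kappa$, are bounded by such weights. Each $F$ varies by a bounded factor on balls of bounded radius. We have $W\le F$. By Morrey's inequality, $|h|\le bF$ for the potentials of the three undifferentiated fields.

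For a cube $Q$ of side $\ell$, consider the measures $\ell^{-d}1_Q\,dy$ and $b^{-1}\ell^{1-d}\beta1_Q\,dy$. They and their translates satisfy the hypothesis of Lemma 4. If $s$ is small and $L^{1/20}\le\ell\le CL$, Lemmas 3 and 4 give $\|\int F^{2d}d\mu\|_p\lesssim1$ for both measures.

Apply Markov's inequality and a union bound over $O(L^d)$ cubes, using $p\ge\log L$. With probability at least $1-Ce^{-p}$,
$$\int_QF^{2d}\lesssim\ell^d,\qquad\int_Q\beta F^{2d}\lesssim b\ell^{d-1}\tag{10}$$
for all dyadic $\ell$ in this range and all grid cubes $Q$ of side $\ell$ within distance $L$ of $U$. We work on this event.

For $g\in H^1(\mathbb R^d)$, (10) implies
$$\int_UFg^2\lesssim\int\frac{g^2+\ell^2|\nabla g|^2}{F},\qquad\int_U\beta Fg^2\lesssim\varepsilon\int\bigl(g^2+\ell^2|\nabla g|^2\bigr),\qquad\sup_UF\lesssim\ell^{1/2}\le\varepsilon^{-1}.\tag{11}$$
For the first bound, use the embedding $W^{1,2d/(d+1)}\subset L^{2d/(d-1)}$ on each $Q$, with Hölder's inequality on both sides. For the second, use Hölder's inequality and the trace embedding of $H^1(Q)$ into $L^{2d/(d-1)}$ of a Lipschitz graph. This applies because $\beta\,dy$ is dominated by a superposition, of total weight $O(b)$, of surface measures on translates of $\partial U$. The third bound holds because $F$ varies by a bounded factor on cells.

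## 5. Proof of Proposition 2

This section is deterministic, and integrals are over $U$. Let $\mathcal B(v,w)=(v,w)+\ell^2\mathcal E(v,w)$, so that $\|T^{1/2}v\|_{\mathcal B}=\|v\|$. Define
$$Iv=\omega*\bigl(1_{\delta>2}\,v([\cdot])\bigr)\in C_c^\infty(U),\qquad S=IT^{1/2}.$$

For $y\in U$, the number $Iv(y)$ is an average of values taken by $v$ in the ball defining $Dv(y)$. This remains true when $\delta(y)\le3$, since by (G) that ball then contains a vertex outside $U$, where $v=0$. Hence
$$|\nabla Iv(y)|+|v(x)-Iv(y)|\lesssim Dv(y)\qquad(x\in\mathcal C\cap B_3(y)).\tag{12}$$

Put $Mv=|Iv|+\ell Dv$. The argument for (6) also gives $\int(Iv)^2/W\le\|v\|^2$. Together with (6) and (11), this yields
$$\int\frac{(Mv)^2}{W}+\int F(Iv)^2\lesssim\|v\|_{\mathcal B}^2.\tag{13}$$
Also, (7) gives
$$\Bigl|\int(n-\theta)\varphi\Bigr|\le\varepsilon\int F\bigl(|\varphi|+\ell|\nabla\varphi|\bigr)\qquad(\varphi\in H_0^1(U)).\tag{14}$$

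**Step 1: $S^*S$.** In $\|v\|^2=\int\sum_x\omega(y-x)v(x)^2\,dy$, replace $v(x)$ by $Iv(y)$ using (12), and then $n$ by $\theta$ using (14). By (11) and (13),
$$\bigl|\,\|v\|^2-\|Iv\|_0^2\,\bigr|\le\varepsilon\int F|Iv|\,Mv+\ell^{-2}\int F(Mv)^2\lesssim\varepsilon\|v\|_{\mathcal B}^2.\tag{15}$$
This is the first bound in (2).

**Step 2: the two-scale expansion.** Let $\|f\|_0=1$ and $u=\bar Tf$. Since $U_0$ is convex or $C^{1,1}$,
$$\|u\|_0+\ell\|\nabla u\|_0+\ell^2\|\nabla^2u\|_0\lesssim1 .$$
Let $\zeta=\omega_b*1_{\delta>5b}$ and $\tilde u=\zeta u$. We measure sizes by $X$ and errors by $Y$, both extended by zero outside $U$:
$$X=|u|+\ell|\nabla u|+\varepsilon^{-1}|u|1_\Sigma,\qquad Y=\varepsilon\bigl(X+\ell^2|\nabla^2u|\bigr)+X1_\Sigma .$$
The product rule gives
$$|\tilde u|+\ell|\nabla\tilde u|\lesssim X,\qquad b\ell|\nabla^2\tilde u|+|u-\tilde u|+\ell|\nabla(u-\tilde u)|\lesssim Y .$$

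On $\Sigma$, integrate $\nabla u$ from the boundary along a segment of length $O(b)$, in one of finitely many directions. This bounds $\varepsilon^{-1}|u|$ by a multiple of an average of translates of $\ell|\nabla u|$. Applying (11) to $H^1$ extensions of $u$ and $\ell\nabla u$, and to their translates, we get
$$\int FX^2\lesssim1,\qquad\int\beta FX^2\lesssim\varepsilon,\qquad\int FY^2\lesssim\varepsilon.\tag{16}$$
The last bound uses $\varepsilon\sup_UF\lesssim1$.

Let $\bar\Phi=\omega_\ell*\tilde\Phi$ and $\chi=\Phi-\bar\Phi$. Both $\tilde\Phi-\bar\Phi=\sum_jK_j*(\partial_j\tilde\Phi-\mathbf e_j)$ and $\ell(\nabla\bar\Phi-\mathrm{Id})$ are built from potentials. With $D\Phi\le W$, this gives $|\chi|\le bF$ and $|\nabla\bar\Phi-\mathrm{Id}|\le\varepsilon F$. Define
$$g=\omega*\tilde u,\qquad G=\nabla g,\qquad w=g+\chi\cdot G\in\mathcal H .$$
On an edge $e=(x,x')$, the discrete product rule gives
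$$\nabla_ew-G_e\cdot\nabla_e\Phi=\bigl(\nabla_eg-G_e\cdot(x'-x)\bigr)+G_e\cdot(x'-x-\nabla_e\bar\Phi)+\chi_e\cdot\nabla_eG .$$
Therefore
$$\ell\,|\nabla_ew-G_e\cdot\nabla_e\Phi|\le\int_{B_2(x)}FY,\qquad|w-g|(x)\le\varepsilon\int_{B_1(x)}FX.\tag{17}$$

**Step 3: the residual.** We claim that, for $v\in\mathcal H$,
$$\mathcal R(v):=\mathcal B(w,v)-(f,Iv)_0\qquad\text{satisfies}\qquad|\mathcal R(v)|\le\int FY\,Mv.\tag{18}$$
Write $\approx$ for equality up to an error of this size, and sum over repeated indices. Use in turn (17), the identity $\mathcal E(G_iv,\Phi_i)=0$, and (12):
$$\ell^2\mathcal E(w,v)\approx\ell^2\sum_e(G_e\cdot\nabla_e\Phi)\nabla_ev=-\ell^2\sum_ev_e\,\nabla_eG\cdot\nabla_e\Phi\approx-\ell^2\int Iv\;J_i\cdot\nabla\partial_i\tilde u .$$

Let $\nu_i=J_i-\theta\bar a\mathbf e_i$ and $\sigma_{ijk}=K_k*\nu_{ij}-K_j*\nu_{ik}$. Since $\nu_i$ is divergence-free, (7) reads $\nu_{ij}=\partial_k\sigma_{ijk}+\omega_\ell*\nu_{ij}$. Here $|\sigma|\le bF$ and $|\omega_\ell*\nu_{ij}|\le\varepsilon F$. By skew-symmetry in $j,k$,
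$$\int Iv\,\partial_k\sigma_{ijk}\,\partial_j\partial_i\tilde u=-\int\sigma_{ijk}\,\partial_kIv\,\partial_j\partial_i\tilde u .$$
So $J_i$ may be replaced by its mean. Integrating by parts and replacing $\tilde u$ by $u$ gives
$$\ell^2\mathcal E(w,v)\approx\theta\bar a\ell^2\int\nabla u\cdot\nabla Iv .$$

Likewise, by (17), (12) and (14),
$$(w,v)\approx(g,v)=\int\tilde u\sum_x\omega(\cdot-x)v(x)\approx\int n\,\tilde u\,Iv\approx\theta\int u\,Iv .$$
Adding the two relations and using the equation for $u$ proves (18).

**Step 4: $SS^*$.** Let $v_*=TI^*f$, so that $\mathcal R(v)=\mathcal B(w-v_*,v)$. By (18), (16) and (13),
$$\|w-v_*\|_{\mathcal B}^2\lesssim\varepsilon.\tag{19}$$

Next we test the residual with $w$ itself. The quantities $Iw(y)$ and $Dw(y)$ are controlled by data in $B_{3\rho(y)}(y)$, where $\kappa(y-\cdot)\ge1/W(y)$. So (17) and $D\Phi\le W$ give
$$Mw\le F\cdot\kappa*(FX+FY),\qquad|Iw-g|\le\varepsilon F\cdot\kappa*(FX).$$
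Jensen's inequality gives $\int\varphi\,(\kappa*\Psi)^2\lesssim\int(\kappa*\varphi)\Psi^2$ for $\varphi\ge0$. With (16), this yields
$$\|F\cdot\kappa*(FX)\|_0\lesssim1,\qquad\|1_\Sigma\,\kappa*(FX)\|_0+\|\kappa*(FY)\|_0\lesssim\varepsilon^{1/2}.$$
Since $\|g-u\|_0\lesssim\varepsilon\|X\|_0$, we obtain $\|Iw-u\|_0\lesssim\varepsilon$. Splitting $Y$ into its two parts in (18), we also obtain
$$|\mathcal R(w)|\lesssim\varepsilon\|F\cdot\kappa*(FX)\|_0+\|1_\Sigma FX\|_0\|1_\Sigma\,\kappa*(FX)\|_0+\|FY\|_0\|\kappa*(FY)\|_0\lesssim\varepsilon .$$

Finally, $SS^*f=Iv_*$, and
$$(f,Iw-Iv_*)_0=\mathcal B(v_*,w-v_*)=\mathcal R(w)-\|w-v_*\|_{\mathcal B}^2 .$$
Hence
$$\bigl(f,(SS^*-\bar T)f\bigr)_0=(f,Iw-u)_0-\mathcal R(w)+\|w-v_*\|_{\mathcal B}^2=O(\varepsilon).$$
Since $SS^*-\bar T$ is self-adjoint, this is the second bound in (2).

**Step 5: point values.** We now know that $\|I(w-v_*)\|_0\lesssim\varepsilon$. By (15) and (19), $\|w-v_*\|\lesssim\varepsilon$. By (17) and (16), $\|w-g\|\lesssim\varepsilon$. Since $v_*=T^{1/2}S^*f$, it remains to bound $\|g-u\|$ when $f$, and hence $u$, is an eigenfunction as in Proposition 2.

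For any eigenfunction $u$ with eigenvalue $O(1)$, the function $|u|$, extended by zero, satisfies $-\Delta|u|\le C|u|$ on $\mathbb R^d$. Hence
$$\sup_{B_1(x)}|u|\lesssim\|u\|_{L^2(B_2(x))}.\tag{20}$$

- If $\delta(x)\ge7b$, then $|g-u|(x)\lesssim\sup_{B_1(x)}|\Delta u|\lesssim\ell^{-2}\sup_{B_1(x)}|u|$, because $\omega$ is radial.
- If $\delta(x)<7b$, then $|g-u|(x)\le2\sup_{B_1(x)}|u|$, and $|u|\le\varepsilon X$ on $B_2(x)$.

In both cases $|g-u|(x)\lesssim\varepsilon\|X\|_{L^2(B_2(x))}$. So $\|g-u\|\lesssim\varepsilon$ by (16). ∎

## 6. Completion of the proof of Theorem 1

### 6.1. From $\mathcal C\cap U$ to $V$

Fix $y_*=Ly_0$ with $y_0\in U_0$. Since $U_0$ is a Lipschitz domain, any $x\in U$ is linked to $y_*$ by a chain of points $y_i$ with
$$\delta(y_i)\gtrsim\delta(x)+|y_i-x|,\qquad|y_{i+1}-y_i|\le\delta(y_i)/4 .$$
Suppose that $x\in\mathcal C$ and $\delta(x)\ge C\rho(x)$. Then (G), centred at the cell of $x$ with radius $C\delta(y_i)$, joins $[y_i]$ to $[y_{i+1}]$ inside $U$. So all such $x$ lie in one component.

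The number of vertices in $U$ with $\delta(x)\le C\rho(x)+7b$ is at most $\int_U\beta F\lesssim\varepsilon|U|$. Combine this with (14) for $\varphi=\zeta$. It follows that the component just found is $V$, and that
$$|V|=\theta|U|(1+O(\varepsilon)),\qquad|(\mathcal C\cap U)\setminus V|\lesssim\varepsilon|U|.\tag{21}$$
(In [1], the component is selected inside the large cluster of a well-connected cube containing $U$. The same chain argument, applied to that cube, shows that this selects $V$, except with probability $Ce^{-L^s}$.)

Each vertex $x$ of another component is joined, within $B_{C\rho(x)}(x)$, to a vertex outside $U$. So any $v\in\mathcal H$ supported off $V$ satisfies
$$\|v\|^2\le\sup_UW\cdot\mathcal E(v,v)\lesssim L^{1/40}\mathcal E(v,v),$$
by (11) with the smallest $\ell$. These components therefore contribute no eigenvalue of size $O(L^{-1/10})$, and the conclusions of §2 hold for $V$.

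If $\tau_k$ is small, (3) and (21) give (ii) after rescaling. Then $(v,\phi)_V=1+O(\tau_k)$, which gives the last sentence of (ii). If $\tau_k\gtrsim1$, any normalized $\phi$ works, since (2) implies $\|\phi\|\lesssim\|\phi\|_0$. This proves the theorem for $\ell\ge L^{1/20}$.

### 6.2. Short wavelengths

Let $\ell$ be dyadic with $Cb\le\ell<L^{1/20}$. Rare defects of the cluster can now carry eigenvalues of size $\ell^{-2}$, so we count eigenvalues instead. Put $N(\lambda)=\#\{k:\lambda_k\le\lambda\}$. By (1), part (i) follows from
$$N(\lambda)=c_0|U|\lambda^{d/2}(1+O(\varepsilon))\qquad(\tfrac12\le\ell^2\lambda\le8).\tag{22}$$

Cover $U$ by grid cubes $Q_j$ of side $\ell^4$. Let $Q_j^+$ be the concentric cubes of side $\ell^4+4\ell^3$. Recall the local cluster $\mathcal C_\ell$ from Lemma 3. Call $j$ *regular* if the Dirichlet counting functions of $\mathcal C_\ell$ in $Q_j$ and in $Q_j^+$ both equal $c_0|Q_j|\lambda^{d/2}(1+O(\varepsilon))$ for $\frac12\le\ell^2\lambda\le9$, with a large fixed implied constant.

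Apply §2 and (1) to these two cubes, with $(2d+2)\log\ell$ in place of $p$. By (G), $\mathcal C_\ell=\mathcal C$ in them except with stretched-exponentially small probability. So $j$ is regular except with probability $O(\ell^{-2d-2})$.

Regularity is a local event, so the indices split into boundedly many independent families. By Hoeffding's inequality, the fraction of irregular indices is $O(\ell^{-2d-2})$, except with probability $C\exp(-cL^d\ell^{-8d-4})\le Ce^{-cL}$. We exclude these events for all dyadic $\ell$.

Call $j$ *good* if it is regular and $\rho^d\le\ell$ on $Q_j^+$. In a good $Q_j^+$ we have $\mathcal C_\ell=\mathcal C$, and degrees are $O(\ell)$. By (10) and Markov's inequality, the fraction of bad indices is still $O(\ell^{-2d-2})$. By Cauchy–Schwarz and (10), the bad cubes $Q_j^+$ contain $O(L^d\ell^{-d-1})$ vertices in total. This is within the error allowed in (22).

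*Lower bound.* Use the Dirichlet eigenvectors of the good cubes $Q_j\subset\{\delta>\sqrt L\}$ as test functions. They are supported in $V$ by §6.1, and those of different cubes do not interact. These cubes fill all but a fraction $O(1/\ell)$ of $U$.

*Upper bound.* Choose $\psi_j$ supported within $\ell^3$ of $Q_j$, with $\sum_j\psi_j^2=1$ on $U$ and $|\nabla\psi_j|\lesssim\ell^{-3}$. Expanding squares gives the IMS localization formula
$$\sum_j\mathcal E(\psi_jv,\psi_jv)=\mathcal E(v,v)+\sum_{e=(x,x')}v(x)v(x')\sum_j(\nabla_e\psi_j)^2 .$$
Impose two sets of linear constraints on $v\ne0$:

- $v$ vanishes on every bad $Q_j^+$;
- for good $j$, $\psi_jv$ is orthogonal to the eigenvectors in $Q_j^+$ with eigenvalue at most $\lambda+\ell^{-3}$.

Then $\mathcal E(v,v)\ge(\lambda+\ell^{-3}-C\ell^{-5})\|v\|^2>\lambda\|v\|^2$. So $N(\lambda)$ is at most the number of constraints. This proves (22), and hence (i).

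In this range (ii) is immediate. Indeed, (1) gives $\tau_k\gtrsim L^{1/2}\ell^{-3/2}\ge L^{1/3}$. On the other hand, (20) gives $\|\phi\|_V^2\lesssim\sup_UW\lesssim L^{1/40}$ for every normalized eigenfunction. Theorem 1 is proved. ∎

## 7. Why the printed statement must be amended

This section is not needed for the proof of Theorem 1.

**Proposition 5.** *Let $d=2$. For every $C_*$ there is $N$ such that, for all large $L$, the event*
$$B=\bigl\{|\lambda_1-\bar\lambda_1|>C_*L^{-3}\sqrt{\log L}\bigr\}$$
*has probability at least $L^{-N}$. In particular, $\mathcal X$ cannot have a stretched-exponential tail.*

*Proof.* For $z\in10\mathbb Z^2$, call the disc $B_{0.1}(z)$ *pendant* if $B_{1.1}(z)\setminus B_{0.1}(z)$ contains exactly one point $x_z$ of $\eta$, and $|x_z-z|<0.9$. With positive probability the disc is pendant and empty, and $x_z\in\mathcal C$. To see this, delete the points in $B_3(z)$ and insert a chain of points leading to the infinite cluster.

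Let $v$ be a ground state with $\|v\|_V=1$. By the ergodic theorem and Theorem 1(ii), with probability tending to one there are at least $cL^2$ such discs with $\delta(z)\ge cL$, $x_z\in V$ and $|v(x_z)|\ge c$.

Form $\eta^+$ by adding a uniform point to each empty pendant disc with $\delta(z)>3$, independently with probability $t=C'L^{-1}\sqrt{\log L}$. The new vertices are leaves. Giving each leaf the value of $v$ at its neighbour preserves the energy.

With probability tending to one, this multiplies $\sum v^2$ by at least $1+ct$, and by (21) the largest component still contains $V$. Then $\lambda_1(\eta^+)\le\lambda_1(\eta)/(1+ct)$. For $C'$ large, one of $\eta$ and $\eta^+$ must lie in $B$.

Condition on the points outside the discs. The density of the law of $\eta^+$ with respect to that of $\eta$ is then a product of $O(L^2)$ independent mean-one factors, each $1+O(t)$. Its second moment is at most $e^{O(t^2L^2)}\le L^{2N'}$ for some $N'$. Cauchy–Schwarz gives $\frac12\le\mathbb P[B]+L^{N'}\mathbb P[B]^{1/2}$. ∎

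**The normalization $(v,\phi)_V=1$.** Let $d\ge3$ and fix a large integer $r$. Two dangling paths of $r$ vertices with a common root carry an antisymmetric eigenvector with eigenvalue $2-2\cos\frac{\pi}{2r+1}$. This value lies in the range covered by the theorem.

Such configurations have positive density, by the same local modification as above. So this eigenvalue has multiplicity at least $cL^d$ for large $L$. By (1), the corresponding continuum eigenspace has dimension $o(L^d)$. Some eigenvector is therefore orthogonal on $V$ to that whole eigenspace, and it cannot be normalized by $(v,\phi)_V=1$.
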